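# The Lorentzian index theorem at infinite times: sharp decay conditions and asymptotically Minkowski spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shen and Wrochna proved an Atiyah–Patodi–Singer (APS) index theorem on spatially compact spacetimes that converge to static ones at a short-range rate. We prove the theorem whenever a single time derivative of the geometry, of any order $N\ge1$, is integrable. The limits may be stationary, and in the presence of a spectral gap they need not exist. A counterexample shows that the condition is sharp. We also extend the Feynman parametrix theorem of Shen and Wrochna. Finally, we answer a question of theirs by proving an index theorem for the massless Dirac operator on long-range perturbations of Minkowski space.

## 1. Introduction

### 1.1 Previous results

Bär and Strohmaier [BS] proved the APS index theorem for compact globally hyperbolic spacetimes with spacelike boundary. The best results I know beyond the compact case are the following.

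* Shen and Wrochna [SW] treat $g=-c^2dt^2+h(t)$ on $\mathbb R\times\Sigma$, with $\Sigma$ compact. They assume
$$\partial_t^k(c-c_\pm),\ \partial_t^k(h-h_\pm)=O(|t|^{-\delta-k})\quad\text{for all }k\ge 0,\qquad \delta>1. \tag{1}$$
They obtain the Fredholm property, the index formula and a Feynman parametrix.
* Amar [A] develops a Fredholm theory, on exponentially weighted spaces, for exponentially decaying perturbations of stationary spacetimes. He computes the index in the asymptotically static case. He also covers non-self-adjoint operators, which we do not consider.
* Gérard and Stoskopf [GS] prove the Hadamard property of the in and out states for static limits, assuming power decay and a spectral gap at zero. They do not study the index.
* For non-compact $\Sigma$ there are finite-time results for confining potentials [Br] and Galois coverings [Da]. Matsui [M] and Bunke–Hirschmann [BH] treat time-dependent gauge fields on a fixed metric. Shen and Wrochna [SW, §1.3] ask for an index formula on perturbations of Minkowski space.

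### 1.2 Setting

Let $\Sigma$ be a closed spin manifold of odd dimension $d$. On $M=\mathbb R\times\Sigma$ consider a smooth metric
$$g=-c^2dt^2+h_{ij}(dy^i+\beta^idt)(dy^j+\beta^jdt),\qquad h>0,\quad |\beta|_h<c. \tag{2}$$
Let $E$ be a Hermitian bundle pulled back from $\Sigma$. Give it a unitary connection $\nabla^0+\alpha_0\,dt+\alpha$, where $\nabla^0$ is a fixed connection on $\Sigma$. We call $\mathsf g(t)=(c,\beta,h,\alpha_0,\alpha)(t)$ the *data* at time $t$. Data are *admissible* if they satisfy the inequalities in (2).

Let $\nu$ be the future unit normal and $A(t)$ the twisted Dirac operator of the slice $\{t\}\times\Sigma$. Up to Clifford multiplication by $\nu$, the chiral Dirac operator on $S^+M\otimes E$ is
$$D=\nabla_\nu+\tfrac12\operatorname{div}\nu-iA(t).$$
Our orientation conventions are those of [BS].

Fix a reference metric $h_*$ on $\Sigma$. We identify the spinor bundles of the slices through the isometries $(h_*^{-1}h)^{-1/2}$, as in [BG], and multiply spinors by $(\det h/\det h_*)^{1/4}$. The $L^2$ spaces of all slices then become one Hilbert space $L^2$. We write $\mathcal H^s$ for its Sobolev spaces. The *Hamiltonian* is
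$$H(t)=c^{1/2}Ac^{1/2}-i\big(\nabla^\Sigma_\beta+\tfrac12\operatorname{div}_h\beta\big)+i\alpha_0+\tfrac i4\sum_{j<k}d\beta^\flat(e_j,e_k)\gamma_j\gamma_k ,$$
where $\gamma_j$ is Clifford multiplication by an $h$-orthonormal frame $e_j$. It is self-adjoint and depends only on $\mathsf g(t)$. Its principal symbol $c\,\sigma_A(\zeta)+\zeta(\beta)$ is invertible and has the same positive eigenspace as $\sigma_A(\zeta)$.

We use three hypotheses.

* **(B)** The data $\mathsf g(t)$ stay in a $C^\infty$-compact set of admissible data.
* **(G)** There are $a_\pm\in\mathbb R$ and $T_0>0$ with $\inf_{\pm t\ge T_0}\operatorname{dist}(a_\pm,\operatorname{spec}H(t))>0$.
* **(V$_N$)** $\int_{\mathbb R}\|\partial_t^N\mathsf g(t)\|_{C^r(\Sigma)}\,dt<\infty$ for every $r$.

Let $\mathcal Y$ be either $L^1(\mathbb R;L^2)$ or, as in [SW], $\langle t\rangle^{-1/2-\epsilon}L^2(\mathbb R;L^2)$. Let $\mathcal X=\{u\in C^0(\mathbb R;L^2):Du\in\mathcal Y\}$, with norm $\|u(0)\|+\|Du\|_{\mathcal Y}$. Put $P(t)=1_{(a_\pm,\infty)}(H(t))$ for $\pm t\ge T_0$. The operator $D_{\rm APS}:\mathcal X_{\rm APS}\to\mathcal Y$ is the restriction of $D$ to those $u\in\mathcal X$ with
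$$\lim_{t\to+\infty}\|(1-P(t))u(t)\|=0,\qquad \lim_{t\to-\infty}\|P(t)u(t)\|=0. \tag{3}$$

We call the geometry *asymptotically stationary* if $\mathsf g(t)$ converges in $C^\infty$ to admissible data $\mathsf g_\pm$ as $t\to\pm\infty$. **In this case (B) and (G) are automatic.** We then take $a_\pm=\pm\epsilon$ with $\epsilon$ small, and (3) becomes
$$1_{(-\infty,0]}(H_+)u(t)\to0\ \ (t\to+\infty),\qquad 1_{[0,\infty)}(H_-)u(t)\to0\ \ (t\to-\infty).$$

In [SW] the conditions are displayed with $A(t)$, while the proof works with the projections of the limiting Hamiltonians, as we do. The two forms agree when $c_\pm$ is constant and $\ker A_\pm=0$. They can differ otherwise, for example if an eigenvalue of $A(t)$ tends to $0$ from above.

For orthogonal projections with compact difference, set
$$\operatorname{ind}(P,Q)=\dim(\operatorname{Ran}P\cap\ker Q)-\dim(\ker P\cap\operatorname{Ran}Q).$$
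This is the index of $Q:\operatorname{Ran}P\to\operatorname{Ran}Q$. It is additive, unitarily invariant and locally constant in norm [ASS]. Define the boundary invariant
$$\xi_a(\mathsf g)=\tfrac12\big(\eta(A)-\dim\ker A\big)+\operatorname{ind}\big(1_{(a,\infty)}(H),1_{(0,\infty)}(A)\big).$$
These two projections are pseudodifferential with the same principal symbol [Se], so their difference is compact. Finally, with $M_T=[-T,T]\times\Sigma$ and $\mathrm T$ the transgression of [BS], let
$$I(T)=\int_{M_T}\widehat A\wedge\operatorname{ch}(E)+\int_{\partial M_T}\mathrm T\big(\widehat A\wedge\operatorname{ch}(E)\big).$$

### 1.3 New results

**Theorem A.** *Assume (B), (G), and (V$_N$) for some $N\ge1$. Then $D_{\rm APS}$ is Fredholm, and for every $T\ge T_0$,*
$$\operatorname{ind}D_{\rm APS}=I(T)+\xi_{a_+}(\mathsf g(T))-\xi_{a_-}(\mathsf g(-T)). \tag{4}$$
*If the geometry is asymptotically stationary, then $I(\infty)=\lim_{T\to\infty} I(T)$ exists and the index is $I(\infty)+\xi_{\epsilon}(\mathsf g_+)-\xi_{-\epsilon}(\mathsf g_-)$. If the limits are static, meaning that $\beta$ and $\alpha_0$ tend to $0$, then*
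$$\operatorname{ind}D_{\rm APS}=I(\infty)+\tfrac12\big(\eta(A_+)-\eta(A_-)-\dim\ker A_+-\dim\ker A_-\big). \tag{5}$$

Formula (5) is the formula of [SW]. It now holds under (1) with any $\delta>0$. It also holds for perturbations such as $\sin(t^\rho)/\log\log t$ with $0<\rho<1$, which have no power decay and infinite total variation.

Formula (4) covers ends with no limit. An example is $g=-dt^2+F(t^\rho)$ for large $t$, where $F$ is a periodic family of metrics of positive scalar curvature and $E$ is trivial.

For the next result, write $q=(t,y;\tau,\zeta)\in T^*M$. Let $\Delta$ be the diagonal, and let $\mathcal C$ be the set of pairs of nonzero null covectors on a common bicharacteristic.

**Theorem B.** *Assume (B), (G), and one of the following:*

1. *(V$_N$) holds for every $N\ge1$;*
2. *$\|\partial_t^k\mathsf g(t)\|_{C^r}=O(\langle t\rangle^{-k})$ for all $k$ and $r$.*

*Then there is a bounded $G:\mathcal Y\to\mathcal X_{\rm APS}$ such that $DG-1$ and $GD_{\rm APS}-1$ have finite-dimensional ranges of smooth sections, and $G$ has Feynman wavefront set:*
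$$\mathrm{WF}'(G)\subset\Delta\cup\{(q,q')\in\mathcal C:\ \tau\,(t-t')>0\}.$$

**Theorem C.** *Let $\omega:[0,\infty)\to(0,1]$ decrease to $0$, with $\int\omega=\infty$. There is a smooth $p\in L^1(\mathbb R)$, vanishing for $t\le0$, with $|p|\le\frac12$ and $|p^{(k)}|\le C_k\omega$ for all $k\ge0$, with the following property. For*
$$g=-dt^2+(1+p)^{-2}dy_1^2+(1-p)^{-2}dy_2^2+dy_3^2$$
*on $\mathbb R\times\mathbb T^3$ and a suitable spin structure with $\ker A_\pm=0$, the untwisted operator $D_{\rm APS}$ is not Fredholm.*

So Theorem A fails for $N=0$, and $L^1$ cannot be replaced by $L^q$ for any $q>1$. On the scale of powers the answer is complete.

**Corollary.** *Let $\delta_0,\delta_1,\ldots$ be positive. The bounds $\|\partial_t^k(\mathsf g-\mathsf g_\pm)\|_{C^r}=O(|t|^{-\delta_k})$, for all $k$ and $r$, force $D_{\rm APS}$ to be Fredholm if and only if $\delta_k>1$ for at least one $k$.*

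The last result concerns $\Sigma=\mathbb R^d$, where zero lies in the continuous spectrum. Write $x=(t,y)$. We say $f\in S^{-\delta}$ if $\partial_x^\mu f=O(\langle x\rangle^{-\delta-|\mu|})$ for all $\mu$. Let $A_{\rm e}$ be the Euclidean Dirac operator and $P_{\rm e}=1_{(0,\infty)}(A_{\rm e})$.

**Theorem D.** *Let $d\ge3$ be odd and $\delta>0$. Let $g$ be a Lorentzian metric on $\mathbb R^{1+d}$ with spacelike $t$-slices and $g-g_{\rm Mink}\in S^{-\delta}$. Let $E$ be a Hermitian bundle with unitary connection. Suppose $E$ is unitarily trivialized outside a compact set, with connection form in $S^{-1-\delta}$. Impose (3) with $P(t)=P_{\rm e}$ in this trivialization. Then $D_{\rm APS}$ is Fredholm and*
$$\operatorname{ind}D_{\rm APS}=\int_{\mathbb R^{1+d}}\widehat A\wedge\operatorname{ch}(E),$$
*where the integral converges absolutely.*

The restriction $\delta>1$ in [SW] comes from the construction of wave operators. We construct none, and prove only that the evolved projections converge in norm.

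Our index-theoretic input is the twisted Bär–Strohmaier theorem ([BS]; also the main theorem of [IR] with trivial group). It states that on $M_T$, with the conditions $1_{(-\infty,0]}(A(T))u(T)=0$ and $1_{[0,\infty)}(A(-T))u(-T)=0$, the operator $D$ is Fredholm of index
$$I(T)+\tfrac12\big(\eta(A(T))-\eta(A(-T))-\dim\ker A(T)-\dim\ker A(-T)\big). \tag{6}$$

## 2. Reduction to a pair of projections

Take $e_j=(h_*^{-1}h)^{-1/2}e_j^*$, where $e_j^*$ is a fixed local $h_*$-orthonormal frame.

**Lemma 1.** *We have $cD=\partial_t+\Omega-iH$, where*
$$\Omega=\tfrac14\sum_{j<k}\big(h(\dot e_j,e_k)-h(e_j,\dot e_k)\big)\gamma_j\gamma_k$$
*is skew-Hermitian and linear in $\dot h$.*

*Proof.* We have $c\nu=\partial_t-\beta$ and $c\operatorname{div}\nu=\partial_t\log\sqrt{\det h}-\operatorname{div}_h\beta$. The Koszul formula gives
$$g(\nabla_{\partial_t}e_j,e_k)=\tfrac12\big(h(\dot e_j,e_k)-h(e_j,\dot e_k)+d\beta^\flat(e_j,e_k)\big).$$
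Insert these formulas into $cD$. The density factor absorbs the term $\partial_t\log\sqrt{\det h}$. The two sides of the claim then differ only by the boost part of the spin connection and by $i(cA-c^{1/2}Ac^{1/2})$. Both are Hermitian endomorphisms.

On the other hand, both sides are formally skew-adjoint in $L^2(\mathbb R;L^2)$, the left side by conservation of the Dirac current. Their difference therefore vanishes. ∎

This is a symmetric hyperbolic system. Its propagator $U(t,s)$ is unitary on $L^2$ and locally bounded on every Sobolev space. For an operator family $X(t)$ put
$$\widehat X(t)=U(0,t)X(t)U(t,0),\qquad \nabla_tX=\dot X+[\Omega,X].$$
Then, on smooth sections,
$$\partial_t\widehat X=\big(\nabla_tX-i[H,X]\big)^{\wedge}. \tag{7}$$

The next lemma is the infinite-time form of a standard reduction [BS, DR]. Define the closed subspaces
$$V_+=\{v:\ \widehat P(t)v\to v\text{ as }t\to+\infty\},\qquad V_-=\{v:\ \widehat P(t)v\to0\text{ as }t\to-\infty\}.$$

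**Lemma 2.** *The kernel and cokernel of $D_{\rm APS}$ are isomorphic to those of the natural map $V_-\to L^2/V_+$. In particular, suppose that $\widehat P(t)\to Q_\pm$ in norm as $t\to\pm\infty$ and that $Q_+-Q_-$ is compact. Then $D_{\rm APS}$ is Fredholm of index $\operatorname{ind}(Q_+,Q_-)$.*

*Proof.* Let $Du=f$ and $v(t)=U(0,t)u(t)$. Then $\dot v=U(0,t)cf$ is integrable. So $v(\pm\infty)$ exist, and
$$v(+\infty)-v(-\infty)=Ff:=\int_{\mathbb R}U(0,t)\,c f(t)\,dt .$$
Condition (3) says that $v(\pm\infty)\in V_\pm$. Hence the kernel is isomorphic to $V_+\cap V_-$, and the range is $F^{-1}(V_++V_-)$. Since $F:\mathcal Y\to L^2$ is onto, the first claim follows. For the second, note that $V_+=\operatorname{Ran}Q_+$ and $V_-=\ker Q_-$. ∎

## 3. Proof of Theorem A

### 3.1 An interpolation lemma

The following is a case of the Gagliardo–Nirenberg inequality.

**Lemma 3.** *Let $f$ be a bounded smooth function on a closed half-line, with values in a Banach space, and suppose $f^{(N)}\in L^1$. Then $\|f^{(j)}\|^{N/j}\in L^1$ for $1\le j\le N$, and $f^{(j)}\to0$ at infinity for $1\le j<N$.*

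*Proof.* We may assume $1\le j<N$. Let $J$ be an interval of length $\ell$ and put $m(J)=\int_J\|f^{(N)}\|$. Taylor's formula and the equivalence of norms on polynomials of degree less than $N$ give
$$\sup_J\|f^{(j)}\|\le C\ell^{-j}\Big(\sup_J\|f\|+\ell^{N-1}m(J)\Big). \tag{8}$$
Cut the half-line into consecutive intervals $J_i$ with $\ell_i^{N-1}m(J_i)=1$. If the process stops, then $f$ is a bounded polynomial on the remaining half-line, hence constant there.

We have $\sum\ell_i^{1-N}=\sum m(J_i)<\infty$. In particular $\ell_i\to\infty$ if the process does not stop. By (8), $\|f^{(j)}\|\le C\ell_i^{-j}$ on $J_i$, and therefore $\int_{J_i}\|f^{(j)}\|^{N/j}\le C\ell_i^{1-N}$. Both claims follow. ∎

Put $w_{0,r}=1$ and
$$w_{k,r}(t)=\max_{1\le j\le k}\|\partial_t^j\mathsf g(t)\|_{C^r}^{k/j}.$$
Then $w_{k,r}w_{l,r}\le w_{k+l,r}$. Under (B) and (V$_N$), Lemma 3 gives
$$w_{N,r}\in L^1(\mathbb R),\qquad w_{k,r}(t)\to0\ \text{ as }|t|\to\infty\quad(1\le k<N). \tag{9}$$

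### 3.2 Adiabatic projections

In this subsection we assume (B). We work on an interval on which some number $a$ stays at a positive distance from $\operatorname{spec}H(t)$. Replacing $H$ by $H-a$ multiplies $U$ by a scalar, so we take $a=0$. Write
$$P=1_{(0,\infty)}(H),\qquad P^\perp=1-P,\qquad \Gamma=2P-1.$$

Let $\mathcal A^m_k$ be the set of families $X(t)$ that are norm-smooth as maps $\mathcal H^s\to\mathcal H^{s-m}$ for all real $s$, and such that for all $s$ and $l$ there are $C$ and $r$ with
$$\|\partial_t^lX(t)\|_{\mathcal H^s\to\mathcal H^{s-m}}\le C\,w_{k+l,r}(t).$$
Then $\mathcal A^m_k\mathcal A^{m'}_{k'}\subset\mathcal A^{m+m'}_{k+k'}$. By (B) and the chain rule, $H\in\mathcal A^1_0$ and $\Omega\in\mathcal A^0_1$. So $\nabla_t$ is a derivation mapping $\mathcal A^m_k$ into $\mathcal A^m_{k+1}$.

**Lemma 4.** *We have $P\in\mathcal A^0_0$. For each $Y\in\mathcal A^m_k$ there is $X\in\mathcal A^{m-1}_k$ with $PXP=P^\perp XP^\perp=0$ and*
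$$i[H,X]=Y^{\rm off}:=PYP^\perp+P^\perp YP.$$

*Proof.* Elliptic regularity, (B) and the gap show that $\||H(t)|^su\|$ is equivalent to $\|u\|_{\mathcal H^s}$, uniformly in $t$, for $s\in\mathbb N$. Interpolation and duality extend this to all real $s$. With $R_\lambda=(H-i\lambda)^{-1}$, the spectral theorem gives
$$\Gamma=\frac1\pi\,\mathrm{p.v.}\!\int_{\mathbb R}R_\lambda\,d\lambda\ \ \text{(strongly)},\qquad \int_{\mathbb R}\big\||H|^{1/2}R_\lambda u\big\|^2d\lambda=\pi\|u\|^2. \tag{10}$$

For operators $Y_i$ of orders $m_i$ on the Sobolev scale, define the weak integral
$$\langle Y_1,\dots,Y_p\rangle=\frac1{2\pi}\int_{\mathbb R}R_\lambda Y_1R_\lambda\cdots Y_pR_\lambda\,d\lambda .$$
Each of the $p-1$ inner resolvents gains one derivative, uniformly in $\lambda$. By (10) and Cauchy–Schwarz, the two outer resolvents gain half a derivative each after integration. So this operator has order $\sum m_i-p$, and its norms are bounded by products of norms of the $Y_i$.

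The same bounds hold if the resolvents are taken at different times. The resolvent identity therefore justifies differentiation in norm. It gives $\dot P=-\langle\dot H\rangle$. It also shows that $\partial_t\langle Y_1,\dots,Y_p\rangle$ is a sum of brackets in which either one $Y_i$ is differentiated or one entry $-\dot H$ is inserted. Neither operation raises the order. Hence $P\in\mathcal A_0^0$, and $\langle Y\rangle\in\mathcal A^{m-1}_k$ whenever $Y\in\mathcal A_k^m$.

Finally, $[H,R_\lambda YR_\lambda]=[Y,R_\lambda]$ gives $[H,\langle Y\rangle]=[Y,P]$. So $X=i\Gamma\langle Y^{\rm off}\rangle$ has the required properties. ∎

The next recursion is due to Nenciu [N]. Related constructions are used in [SW, GS]. What matters here is that each $P_j$ carries exactly $j$ time derivatives.

**Lemma 5.** *There are $P_j\in\mathcal A^{-j}_j$, with $P_0=P$, such that for all $j\ge1$,*
$$P_j=\sum_{l=0}^jP_lP_{j-l},\qquad i[H,P_j]=\nabla_tP_{j-1}.$$

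*Proof.* Suppose $P_0,\dots,P_n$ have been found. With a formal variable $z$, put $\Pi=\sum_{j\le n}z^jP_j$ and $\mathfrak d=z\nabla_t-i[H,\cdot\,]$. Then
$$\Pi^2-\Pi=z^{n+1}S+O(z^{n+2}),\qquad \mathfrak d\Pi=z^{n+1}Y,$$
where
$$S=\sum_{l=1}^nP_lP_{n+1-l}\in\mathcal A^{-n-1}_{n+1},\qquad Y=\nabla_tP_n\in\mathcal A^{-n}_{n+1}.$$
Take the coefficient of $z^{n+1}$ in the identities $[\Pi,\Pi^2-\Pi]=0$ and $\mathfrak d(\Pi^2-\Pi)=\Pi\,\mathfrak d\Pi+(\mathfrak d\Pi)\Pi-\mathfrak d\Pi$. This gives
$$[P,S]=0,\qquad -i[H,S]=PYP-P^\perp YP^\perp .$$
Let $X$ be given by Lemma 4 and put $P_{n+1}=X-\Gamma S$. Then $i[H,P_{n+1}]=Y$ and $PP_{n+1}+P_{n+1}P-P_{n+1}=-S$, as required. ∎

Let $\Pi_n=P_0+\dots+P_n$. By (7) and Lemma 5,
$$\widehat\Pi_n(t)-\widehat\Pi_n(s)=\int_s^t(\nabla_tP_n)^\wedge\,dt' \tag{11}$$
as a strong integral. Taking $n=0$ shows that $\widehat P$ is norm continuous. Taking $n=1$ shows that $\widehat P(t)-\widehat P(s)$ is bounded from $L^2$ to $\mathcal H^1$, hence compact.

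Any compact time interval is a finite union of intervals of the kind considered here, each with its own $a$. Changing $a$ changes $P$ by an operator of finite rank. Thus, for all $s,t,a,a'$,
$$\big(1_{(a,\infty)}(H)\big)^\wedge(t)-\big(1_{(a',\infty)}(H)\big)^\wedge(s)\quad\text{is compact.} \tag{12}$$

### 3.3 The index

Apply (11) on the two ends with $n=N-1$. By (9), the integrand is integrable in norm and $\|\Pi_{N-1}(t)-P(t)\|\to0$. Therefore
$$Q_\pm=\lim_{t\to\pm\infty}\widehat P(t)$$
exist in norm. By (12), $Q_+-Q_-$ is compact. Lemma 2 shows that $D_{\rm APS}$ is Fredholm. By norm continuity,
$$\operatorname{ind}D_{\rm APS}=\operatorname{ind}\big(\widehat P(T),\widehat P(-T)\big)\qquad(T\ge T_0).$$

Put $\Theta(t)=1_{(0,\infty)}(A(t))$. The proof of Lemma 2, applied on $[-T,T]$, identifies (6) with
$$\operatorname{ind}\big(\widehat\Theta(T),\widehat\Theta(-T)\big)-\dim\ker A(-T).$$
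By additivity,
$$\operatorname{ind}D_{\rm APS}=\operatorname{ind}\big(P(T),\Theta(T)\big)+\operatorname{ind}\big(\widehat\Theta(T),\widehat\Theta(-T)\big)-\operatorname{ind}\big(P(-T),\Theta(-T)\big).$$
Together these give (4).

Next, $\xi_a$ is continuous at any admissible data with $a\notin\operatorname{spec}H$. Indeed, choose $b>0$ with $\pm b\notin\operatorname{spec}A$. Let $\eta_b$ be the eta invariant with the eigenvalues in $[-b,b]$ omitted. Then
$$\xi_a=\tfrac12\big(\eta_b(A)-\operatorname{rank}1_{[-b,b]}(A)\big)+\operatorname{ind}\big(1_{(a,\infty)}(H),1_{(b,\infty)}(A)\big).$$
Here $\eta_b$ is continuous [APS], and the two integer terms are locally constant. So in the asymptotically stationary case we may let $T\to\infty$ in (4).

For static data, $H=c^{1/2}Ac^{1/2}$. The operators $c^{s/2}Ac^{s/2}$, $0\le s\le1$, have kernels of constant dimension, so their positive spectral projections are norm continuous in $s$. Hence
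$$\xi_{\pm\epsilon}=\tfrac12\big(\eta(A)\mp\dim\ker A\big),$$
which gives (5). ∎

## 4. Proof of Theorem B

Theorem A applies under either hypothesis. Let $\mathbb U$ be the spacetime kernel of $U(t,t')$, and let $\theta$ be the Heaviside function. We use the standard bounds [DH, IS]
$$\mathrm{WF}'(\mathbb U)\subset\mathcal C,\qquad \mathrm{WF}'\big(\theta(t-t')\mathbb U\big)\subset\Delta\cup\mathcal C.$$
Since $\partial_t$ is timelike, $\tau\ne0$ on nonzero null covectors. So $\mathcal C$ splits into two parts $\mathcal C^\pm$ according to the sign of $\tau$.

For $Q\in\{Q_+,Q_-\}$ put
$$\Lambda^+=U(t,0)\,Q\,U(0,t'),\qquad\Lambda^-=\mathbb U-\Lambda^+ .$$
We claim that
$$\mathrm{WF}'(\Lambda^\pm)\subset\mathcal C^\pm. \tag{13}$$
We treat $Q=Q_+$, using the notation of §3.2 on $[T_0,\infty)$. The case of $Q_-$ is the same.

**Step 1: regularity.** Fix an integer $m\ge1$. If $u$ is a smooth solution of $Du=0$, then
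$$(\partial_t+\Omega-iH)H^mu=\nabla_t(H^m)\,u,\qquad \nabla_t(H^m)\in\mathcal A_1^m.$$
Gronwall's inequality gives
$$\|U(0,t)\|_{\mathcal H^m\to\mathcal H^m}\le C\exp\Big(C\int_{T_0}^tw_{1,r}\Big).$$
Under hypothesis 1 this is bounded, and every $w_{n+1,r}$ is integrable. Under hypothesis 2 it grows polynomially, and $w_{n+1,r}=O(t^{-n-1})$. In both cases we can choose $n\ge m$ with
$$\int_{T_0}^\infty\|(\nabla_tP_n)^\wedge\|_{L^2\to\mathcal H^m}\,dt<\infty .$$
Also $\widehat\Pi_n(t)\to Q$, by (9) with $N=n+1$. So (11) shows that $Q-\widehat\Pi_n(t)$ is bounded from $L^2$ to $\mathcal H^m$.

**Step 2: positive frequencies.** Let $v\in\operatorname{Ran}Q$ with $\|v\|=1$, and let $u=U(t,0)v$. Fix a compact interval $J\subset(T_0,\infty)$. All estimates below are on $J$ and are uniform in $v$.

By Step 1, the section
$$z=(1-\Pi_n)u=U(t,0)\big(Q-\widehat\Pi_n(t)\big)v$$
is bounded in $C^0(J;\mathcal H^m)$. It solves $\dot z=(iH-\Omega)z-(\nabla_tP_n)u$, so it is bounded in $C^j(J;\mathcal H^{m-j})$ for each $j$. Now
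$$\dot u=iKu+f,\qquad K=H(2\Pi_n-1)+i\Omega,\qquad f=2iHz .$$
Here $K-|H|$ has order $0$, and $f$ is bounded in $C^{m-1}(J;L^2)$.

For large negative $\tau$, a Neumann series shows that $L_\tau=(i(K-\tau))^{-1}$ exists. For $s=-1,0$, it is $O(|\tau|^{-1})$ on $\mathcal H^s$ and $O(1)$ from $\mathcal H^s$ to $\mathcal H^{s+1}$. Hence all its $t$-derivatives are $O(|\tau|^{-1})$ on $L^2$.

Let $b(t)$ be a smooth family of bounded operators supported in $J$. Integration by parts gives
$$\int e^{-it\tau}b\,u\,dt=-\int e^{-it\tau}\,\partial_t(bL_\tau)\,u\,dt-\int e^{-it\tau}\,bL_\tau f\,dt .$$
The last integral is $O(|\tau|^{-m})$, by $m-1$ further integrations by parts. The first integral on the right has the same form as the left side, with an amplitude smaller by a factor $|\tau|^{-1}$. After $m$ iterations, the left side is $O(|\tau|^{-m})$.

Since $m$ is arbitrary, for real $\phi\in C_c^\infty(J)$ the operator
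$$\Phi(\tau)=\int e^{-it\tau}\phi(t)U(t,0)Q\,dt$$
satisfies $\|\Phi(\tau)\|=O(|\tau|^{-\infty})$ as $\tau\to-\infty$. Replacing $Q$ and $\Pi_n$ by $1-Q$ and $1-\Pi_n$ gives the corresponding statement as $\tau\to+\infty$.

**Step 3: proof of (13).** Localized Fourier transforms of $\Lambda^+$ are bounded by $C\|\Phi(\tau)\|\,\|\Phi(\tau')\|$, and similarly for $\Lambda^-$. So for $t,t'$ in the interior of $J$,
$$\mathrm{WF}'(\Lambda^\pm)\subset\{\pm\tau\ge0,\ \pm\tau'\ge0\}.$$
The kernels $\Lambda^\pm$ solve the homogeneous equation in each variable, and $D$ is elliptic at nonzero covectors with $\tau=0$. Hence the two wavefront sets contain no point with $\tau=\tau'=0$, and they are disjoint. Since $\Lambda^++\Lambda^-=\mathbb U$, both lie in $\mathcal C$. This proves (13) for these times.

If $\int\phi=1$, then $\Lambda^\pm=\mathbb U\circ(\phi\Lambda^\pm\phi)\circ\mathbb U$. The composition theorem [H, Thm. 8.2.14] now gives (13) everywhere.

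**Step 4: the parametrix.** By (13), the kernel $U(t,0)(Q_+-Q_-)U(0,t')$ has wavefront set in $\mathcal C^+\cap\mathcal C^-=\emptyset$. So $Q_+-Q_-$ is smoothing. It acts as the identity on $V_+\cap V_-$, so $\ker D_{\rm APS}$ consists of smooth sections.

Let $L=Q_++(1-Q_-)$. Let $\pi_0$ be the orthogonal projection onto $\ker L=(V_++V_-)^\perp$, and let $L'$ be the generalized inverse, with $LL'=L'L=1-\pi_0$. Since $L-1$ is smoothing, so are $\pi_0$ and $L'-1$. Choose a smooth $\chi$ equal to $0$ for $t\le0$ and to $1$ for $t\ge1$. Set
$$Gf(t)=U(t,0)\Big[\int_{-\infty}^tU(0,s)\,cf(s)\,ds-(1-Q_-)L'Ff-\chi(t)\pi_0Ff\Big].$$
The bracket tends to $-(1-Q_-)L'Ff\in V_-$ at $-\infty$, and to $Q_+L'Ff\in V_+$ at $+\infty$. So $Gf\in\mathcal X_{\rm APS}$, and
$$DGf-f=-c^{-1}\dot\chi\,U(t,0)\pi_0Ff .$$
For $u\in\mathcal X_{\rm APS}$ we have $\pi_0FDu=0$, so $GDu-u\in\ker D_{\rm APS}$.

Modulo a smooth kernel, $Gc^{-1}=\theta(t-t')\mathbb U-\Lambda^-$. This equals $\Lambda^+$ for $t>t'$ and $-\Lambda^-$ for $t<t'$. Since $\mathcal C\cap\{t=t'\}\subset\Delta$, the wavefront bound follows from (13). ∎

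## 5. Proofs of Theorem C and the Corollary

We use weak resonant pulses that exchange positive and negative modes. Ronge [R, §6] used the exchange of eigenspaces for an abstract counterexample in finite time.

Take $\mathbb T^3=\mathbb R^3/2\pi\mathbb Z^3$, with spinors antiperiodic in $y_1,y_2$ and periodic in $y_3$. The flat Dirac operator is then invertible. In this section $P_{\rm e}$ denotes its positive projection. For the metric of Theorem C we have $\Omega=0$, $H=A$ and $V_-=\ker P_{\rm e}$.

For $\kappa\in\frac12+\mathbb N$ put $\lambda=\sqrt2\,\kappa$. The spinors with Fourier mode $(\kappa,\kappa,0)$ form a two-dimensional invariant space $W_\lambda$. In a suitable orthonormal basis $e^+_\lambda,e^-_\lambda$,
$$H(t)|_{W_\lambda}=\lambda\big(\sigma_z+p(t)\sigma_x\big),$$
where $\sigma_x,\sigma_z$ are Pauli matrices. For a solution $u$ in $W_\lambda$ of norm one, put $z=e^{-it\lambda\sigma_z}u$. Then $\|\dot z\|\le\lambda|p|$.

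**One pulse.** Fix a smooth $\varphi\ge0$ supported in $[0,1]$ with $\int\varphi=1$. Given $\lambda\ge4$ and a starting time $s\geq0$, put
$$f=e^{-\lambda}\,\varphi*\big(1_{[s,s']}\,\omega(\cdot+1)\big),\qquad p=2\lambda^{-1}f(t)\cos(2\lambda t).$$
Since $\int\omega=\infty$, we can choose $s'$ so that $\int f=\pi/2$. Monotonicity of $\omega$ gives
$$|f^{(k)}|\le e^{-\lambda}\|\varphi^{(k)}\|_{L^1}\,\omega,\qquad \int|\dot f|\le2e^{-\lambda}.$$
Hence $|p|\le\frac12$, $\int|p|\le\pi/\lambda$, and $|p^{(k)}|\le C_k\omega$ with $C_k$ independent of $\lambda$ and $s$.

On $W_\lambda$ the equation becomes
$$\dot z=if(\sigma_x+B)z,\qquad B=\begin{pmatrix}0&e^{-4i\lambda t}\\ e^{4i\lambda t}&0\end{pmatrix}.$$
With $\vartheta(t)=\int_s^tf$, we have $\partial_t(e^{-i\vartheta\sigma_x}z)=ife^{-i\vartheta\sigma_x}Bz$. The matrix $B$ has a primitive of norm $1/(4\lambda)$. One integration by parts gives
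$$\|z(s'+1)-i\sigma_xz(s)\|\le\frac1{4\lambda}\int\big(|\dot f|+3f^2\big)\le e^{-\lambda}. \tag{14}$$

**The sequence of pulses.** Suppose $j-1$ pulses have been chosen. Let $s_j\ge j$ be a time after all of them. The operator $P_{\rm e}U(s_j,0)(1-P_{\rm e})$ depends only on those pulses, and it is compact by (12). So we can choose $\lambda_j\ge2^j\lambda_{j-1}$, starting from $\lambda_0=2$, such that
$$\|P_{\rm e}U(s_j,0)e^-_{\lambda_j}\|\le1/j .$$
Add the pulse with parameters $\lambda_j$ and $s_j$. The sum $p$ of all the pulses is smooth and integrable, and it satisfies the stated bounds.

Consider the solution with initial value $e^-_{\lambda_j}$. By (14), after the $j$-th pulse the negative component of $z$ has norm at most $1/j+e^{-\lambda_j}$. All later pulses change $z$ by at most
$$\lambda_j\sum_{i>j}\pi/\lambda_i\le\pi2^{-j}.$$
Since $p\in L^1$, the map $z(0)\mapsto z(+\infty)$ is well defined and unitary on $W_{\lambda_j}$. Moreover, $z(0)\in V_+$ whenever $z(+\infty)$ is a multiple of $e^+_{\lambda_j}$. Therefore
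$$\operatorname{dist}(e^-_{\lambda_j},V_+)\le 1/j+e^{-\lambda_j}+\pi2^{-j}\longrightarrow0 .$$
The vectors $e^-_{\lambda_j}$ form an orthonormal sequence in $V_-$. So $V_-\to L^2/V_+$ is not Fredholm, and by Lemma 2 neither is $D_{\rm APS}$. ∎

*Proof of the Corollary.* If $\delta_k>1$ for some $k\ge1$, then (V$_k$) holds.

Suppose $\delta_0>1$. Apply (8) to $\mathsf g-\mathsf g_\pm$ with $j=1$ and $\ell=|t|^{-\delta_0/N}$. This gives $\|\dot{\mathsf g}\|_{C^r}=O(|t|^{-\delta_0(1-1/N)})$. Taking $N$ large shows that (V$_1$) holds.

If all $\delta_k\le1$, apply Theorem C with $\omega=1/(1+t)$. ∎

## 6. Proof of Theorem D

We take $h_*$ to be the Euclidean metric. Lemmas 1 and 2 remain valid, since they use neither the compactness of $\Sigma$ nor the inequality $|\beta|_h<c$. By *the perturbation* we mean $g-g_{\rm Mink}$ together with the connection form.

**Step 1: an estimate without a gap.** Consider a time interval on which $E$ is trivialized. Suppose that $V=H-A_{\rm e}$ and $\Omega$ satisfy
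$$\|V(t)u\|\le\epsilon(t)\|A_{\rm e}u\|,\qquad \|\dot V(t)u\|\le\mu(t)\|A_{\rm e}u\|,\qquad\|\Omega(t)\|\le\mu(t),$$
with $\epsilon\le\frac12$ and $\mu$ continuous. We claim that for $s\le t$,
$$\big\|[U(t,s),P_{\rm e}]\big\|\le\epsilon(s)+\epsilon(t)+3\int_s^t\mu. \tag{15}$$

Each $H(t)$ is self-adjoint on $\mathcal H^1$ and satisfies $\|H(t)u\|\ge\frac12\|A_{\rm e}u\|$. In particular it is injective, which is all that (10) requires.

Let $H,H'$ be any two of the operators $H(t)$ and $A_{\rm e}$. Suppose $W=H'-H$ satisfies $\|Wu\|\le\kappa\|A_{\rm e}u\|$. Then $W$ is symmetric, and $\|Wu\|$ is bounded both by $2\kappa\|Hu\|$ and by $2\kappa\|H'u\|$. The Heinz–Kato inequality [K] gives
$$|\langle v,Wu\rangle|\le2\kappa\,\big\||H|^{1/2}v\big\|\,\big\||H'|^{1/2}u\big\| .$$
The difference of the positive projections of $H$ and $H'$ is the weak integral
$$\frac1{2\pi}\int(H-i\lambda)^{-1}W(H'-i\lambda)^{-1}d\lambda .$$
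By (10) and Cauchy–Schwarz, its norm is at most $\kappa$. Thus $P_H(t)=1_{(0,\infty)}(H(t))$ satisfies
$$\|P_H(t)-P_{\rm e}\|\le\epsilon(t),\qquad \|P_H(t)-P_H(s)\|\le\int_s^t\mu .$$

For $\mathcal H^1$ solutions $u,v$, the function $\langle v,P_Hu\rangle$ is therefore locally Lipschitz. Since $P_H$ commutes with $H$, only the variation of $P_H$ and the commutator $[\Omega,P_H]$ contribute to its derivative. The derivative is thus at most $3\mu\|u\|\|v\|$ in modulus almost everywhere. This proves (15).

**Step 2: the limits $Q_\pm$.** Outside a compact set, the first-order coefficients of $V$ lie in $S^{-\delta}$. Its zeroth-order coefficient and $\Omega$ lie in $S^{-1-\delta}$. Since $d\ge3$, Hardy's inequality gives $\||y|^{-1}u\|\le C\|A_{\rm e}u\|$. So if on a slice the perturbation is supported in $\{|x|\ge\rho\}$ with $\rho$ large, we may take
$$\epsilon=C\rho^{-\delta},\qquad\mu=C\rho^{-1-\delta}. \tag{16}$$
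The constant depends only on symbol seminorms.

Take $\rho=|t|$. By (15), the limits $Q_\pm=\lim_{t\to\pm\infty}\widehat P_{\rm e}(t)$ exist in norm, and for large $T$,
$$\|Q_\pm-\widehat P_{\rm e}(\pm T)\|\le CT^{-\delta}. \tag{17}$$
By Lemma 2, it remains to prove that $Q_+-Q_-$ is compact and to compute $\operatorname{ind}(Q_+,Q_-)$.

**Step 3: reduction to compact support.** Let $\chi$ be a smooth cutoff, with $0\le\chi\le1$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For large $R$ consider four geometries:

* the original one;
* the one whose perturbation is multiplied by $\chi(|x|/R)$;
* each of these two with its perturbation further multiplied by $1-\chi(8|x|/R)$, and with $E$ replaced by the trivial bundle.

All four have symbol seminorms bounded uniformly in $R$. Their propagation speeds have a common bound $v_0$. Put $T=R/(16v_0+8)$. Let $S,S_R,S',S'_R$ be the respective propagators from $-T$ to $T$. Then
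$$SS_R^{-1}=S'(S'_R)^{-1}. \tag{18}$$

To see this, split the initial data at $|y|=R/2$. Data supported in $|y|\le R/2$ stay in $|x|<R$ throughout the backward and forward evolution. The outer cutoff has no effect there, so both sides of (18) fix such data. Data supported in $|y|\ge R/2$ stay in $|x|>R/4$. The inner cutoff has no effect there, so the two sides agree on such data.

By (15) and (16) with $\rho=R/8$, the operators $S'$ and $S'_R$ commute with $P_{\rm e}$ up to $O(R^{-\delta})$. So (18) gives
$$\|S^{-1}P_{\rm e}S-S_R^{-1}P_{\rm e}S_R\|=O(R^{-\delta}).$$
Let $U_R$ and $Q^R_\pm$ be the propagator and the limit projections of the second geometry. Put $O_R=U(0,-T)U_R(-T,0)$. Applying (17) to the first two geometries, we obtain
$$\|Q_\pm-O_RQ^R_\pm O_R^{-1}\|=O(R^{-\delta}).$$

All curvatures are $O(\langle x\rangle^{-2-\delta})$, uniformly in $R$. So the top-degree part of $\widehat A\wedge\operatorname{ch}(E)$ is $O(\langle x\rangle^{-(d+1)(1+\delta/2)})$, which is integrable. By dominated convergence, its integral for the second geometry tends to its integral for the first.

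Compactness passes to norm limits, and the relative index is locally constant. It therefore suffices to treat compactly supported perturbations.

**Step 4: transfer to a torus.** Let the perturbation be supported in $|x|<R$, and put
$$Z=U(-R,R)\,e^{2iRA_{\rm e}}.$$
The pair $(Q_+,Q_-)$ is unitarily equivalent to $(ZP_{\rm e}Z^{-1},P_{\rm e})$. By finite propagation speed, $Z$ fixes every section supported outside some ball $B$. Since $Z$ is unitary, it preserves $L^2(B)$. Choose a real $\psi\in C_c^\infty(\mathbb R^d)$ equal to $1$ on $B$. Then
$$Z-1=\psi(Z-1)=(Z-1)\psi .$$

Place the same perturbation on $\mathbb R\times\mathbb T$, where $\mathbb T$ is a very large flat torus whose spin structure has no harmonic spinors. Let $P_{\mathbb T}$ be the positive projection of its flat Dirac operator. By finite propagation speed, the corresponding operator $Z_{\mathbb T}$ equals $Z$ on $L^2(B)$ and is the identity on the complement.

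On $\mathbb R\times\mathbb T$, flow along the normals and parallel transport $E$ along them. This makes $\beta=0$ and $\alpha_0=0$, with data constant for $\pm t\ge R$. So Section 3 applies. The two ends are isomorphic products, so the boundary terms in (5) cancel. Hence $[Z_{\mathbb T},P_{\mathbb T}]$ is compact and
$$\operatorname{ind}(Z_{\mathbb T}P_{\mathbb T}Z_{\mathbb T}^{-1},P_{\mathbb T})=\int\widehat A\wedge\operatorname{ch}(E). \tag{19}$$

The projection $P_{\rm e}$ is a Fourier multiplier whose symbol is the sum of a classical symbol of order $0$ and a bounded function of compact support. The second part becomes compact after multiplication by $\psi$. Thus $[P_{\rm e},\psi]$ is compact, as is $[P_{\mathbb T},\psi]$. The operators $\psi P_{\rm e}\psi$ and $\psi P_{\mathbb T}\psi$ have the same principal symbol, so they differ by a compact operator on $L^2(\operatorname{supp}\psi)$.

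Let $(Z,P)$ stand for either $(Z,P_{\rm e})$ or $(Z_{\mathbb T},P_{\mathbb T})$, and write $\equiv$ for equality modulo compact operators. Then $[Z,P]\equiv[Z,\psi P\psi]$. This is compact on the torus, so it is compact on $\mathbb R^d$. Hence $Q_+-Q_-$ is compact.

Finally, $\operatorname{ind}(ZPZ^{-1},P)$ is the index of $PZP$ on $\operatorname{Ran}P$. This is the index of
$$1+P(Z-1)P\equiv1+(Z-1)\psi P\psi .$$
The operator on the right preserves $L^2(\operatorname{supp}\psi)$ and is the identity on its orthogonal complement. On $L^2(\operatorname{supp}\psi)$ it is the same in both cases, modulo compact operators. So the two indices agree, and (19) completes the proof. ∎
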